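\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[T1]{fontenc}

\newcommand{\rr}[1]{\mathbf R^{#1}}
\newcommand{\scal}[2]{\langle #1,#2\rangle}
\newcommand{\nm}[2]{\Vert #1\Vert _{#2}}
\newcommand{\op}{\operatorname{Op}}
\newcommand{\ep}{\varepsilon}
\newcommand{\fy}{\varphi}
\newcommand{\cdo}{\,\cdot\,}
\newcommand{\GS}{\mathcal S_{1/2}}
\newcommand{\PE}{\mathscr P_E}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Operators on Orlicz modulation spaces]{A short proof of continuity for pseudo-differential operators on Orlicz modulation spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

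\begin{abstract}
We give a short proof of the theorem of Gumber, Rana, Toft and \"Uster on pseudo-differential operators with symbols in $M^{p,q}_{(\omega)}$, acting between Orlicz modulation spaces. The main estimate comes from one scalar inequality for the Young functions, together with the inequalities of Jensen and H\"older.

The scalar inequality is also necessary. This shows that one of the original hypotheses has to be understood in the way it is used in the original proof, and that our argument covers all Young functions for which the theorem is true. We also give a short proof of the accompanying theorem on the entropy functional.
\end{abstract}

\maketitle

\section{Introduction}\label{sec0}

The short-time Fourier transform turns a pseudo-differential operator into an integral operator on phase space. The $M^{p,q}$ norm of the symbol then measures the kernel in $L^p$ along each parallel to the diagonal, and in $L^q$ across these parallels. Continuity on modulation spaces thereby becomes a question about positive kernels (see e.g. \cite{Gro2,Toft16}, and Section \ref{sec1} for notation).

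For classical modulation spaces, the sharp exponents were found by Cordero, Tabacco and Wahlberg \cite{CTW}. Weighted versions are due to Cordero and Nicola \cite{CorNic}, and to Guo, Chen, Fan and Zhao \cite{GCFZ}. The main result of Gumber, Rana, Toft and \"Uster in \cite{GRTU} extends the sufficiency part to the Orlicz modulation spaces studied in \cite{TofUst,TUNO}. It gives conditions on the Young functions and weights under which
$$
\op_A(a): M^{\Phi_1,\Psi_1}_{(\omega_1)}(\rr d)\to
M^{\Phi_2^*,\Psi_2^*}_{(\omega_2)}(\rr d),
\qquad a\in M^{p,q}_{(\omega_0)}(\rr{2d}),
$$
is continuous. Later work in the Orlicz setting treats Fourier integral operators \cite{OTU} and operator convolutions \cite{BFT}, but we know of no second proof of this theorem.

The proof in \cite{GRTU} begins with an estimate for Wigner distributions. This uses Minkowski's inequality and two applications of O'Neil's convolution theorem for Orlicz spaces \cite{ONe}, with separate arguments for an infinite exponent and for the different types of Young functions. The passage to operators uses the duality theory of Orlicz modulation spaces and splits into three more cases. These are handled by density, by narrow convergence of symbols, and by an earlier continuity theorem.

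Here we replace the hypotheses on the Young functions by the inequality
\begin{equation}\label{Eq:Cond}
\Phi_1^{-1}(s)\,\Phi_2^{-1}(t)\lesssim
(st)^{\frac1{q'}}(s+t)^{\frac1q-\frac1p},
\qquad 0<s,t\le1,
\end{equation}
and the same inequality for $\Psi_1,\Psi_2$. By Jensen's inequality, the short-time Fourier transform of an element of $M^{\Phi,\Psi}$ is dominated by a multiple of $\Phi^{-1}(u(x,\xi))\Psi^{-1}(v(\xi))$, where $u(\cdo,\xi)$ and $v$ have values and integrals at most $1$. We apply \eqref{Eq:Cond} pointwise to these majorants. The Young functions then disappear, and the ordinary H\"older inequality finishes the estimate. The argument is the same for all $p$, $q$ and $A$. It needs neither O'Neil's theorem, nor the identification of a dual space, nor approximation of the symbol, nor a $\Delta_2$-condition.

In the unweighted case, Theorem \ref{Thm:Main} and Appendix \ref{app} give the following.

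\begin{prop}\label{Prop:Intro}
Let $1\le q\le p\le\infty$, let $A$ be a real $d\times d$ matrix, and let $\Phi_j,\Psi_j$ be Young functions. Then
\begin{equation}\label{Eq:Unweighted}
\nm{\op_A(a)f}{M^{\Phi_2^*,\Psi_2^*}}\lesssim
\nm a{M^{p,q}}\nm f{M^{\Phi_1,\Psi_1}},
\qquad a\in M^{p,q},\ f\in\GS,
\end{equation}
if and only if both $(\Phi_1,\Phi_2)$ and $(\Psi_1,\Psi_2)$ satisfy \eqref{Eq:Cond}.
\end{prop}

Two points in the statement in \cite{GRTU} need correction. A $\limsup$ in the definition of steered functions is too weak, and the uniqueness of the extension needs a qualification when $q=1$. Both are explained in Remark \ref{Rem:Compare}.

Several of the ideas below are old. Splitting an integrand into three factors is the textbook proof of Young's convolution inequality. Turning a condition on inverse Young functions into an inequality in two variables is O'Neil's device in \cite{ONe}; see \cite{KamMus} for necessary conditions in that setting. The phase space kernel is used as in \cite{Gro2,Toft16}, and dilated Gaussians serve as test functions as in \cite{CorNic,CTW}. What we add is the condition \eqref{Eq:Cond} and the product majorant, which allow both layers of the mixed norm to be treated in one pointwise step.

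The proof of the main theorem is in Sections \ref{sec1} and \ref{sec2}. In Section \ref{sec3}, which is independent of it, we derive the entropy theorem of \cite{GRTU} from the continuity of bounded convex functions.

\section{Preliminaries}\label{sec1}

In this section we fix the notation and state the standard facts that we use. We write $X=(x,\xi)$, $Y=(y,\eta)$ and $Z=(z,\zeta)$ for points of $\rr{2d}$, and $p'$ for the exponent conjugate to $p$. The relation $F\lesssim G$ means that $F\le CG$ for a constant $C$, and $F\asymp G$ means that $F\lesssim G\lesssim F$.

\subsection{Orlicz spaces}

A \emph{Young function} is a convex function $\Phi:[0,\infty]\to[0,\infty]$ which vanishes at $0$, is finite near $0$, and tends to $\infty$ at $\infty$. We take $\Phi$ left continuous, which does not affect the norms below. Put
$$
\Phi^*(t)=\sup_{s\ge0}\,(st-\Phi(s)),
\qquad
\Phi^{-1}(s)=\sup\{\,t\,;\,\Phi(t)\le s\,\}.
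$$
On $[0,\infty)$ the function $\Phi^{-1}$ is finite, non-decreasing and concave, and $t\le\Phi^{-1}(s)$ if and only if $\Phi(t)\le s$. For $s>0$ it agrees with the essential inverse in \cite{GRTU}. A \emph{local $\Delta_2$-condition} means that $\Phi(2t)\lesssim\Phi(t)$ near the origin.

The Orlicz norm and the mixed Orlicz norm are
$$
\nm h{L^\Phi}=\inf\Big\{\lambda>0\,;\,\int\Phi(|h|/\lambda)\le1\Big\},
\qquad
\nm F{L^{\Phi,\Psi}}=\big\Vert\,\xi\mapsto\nm{F(\cdo,\xi)}{L^\Phi}\big\Vert_{L^\Psi}.
$$
The norm of $L^{p,q}$ is formed in the same order. Let $B_\Phi$ be the set of bounded, compactly supported $g\ge0$ on $\rr d$ with $\nm g{L^\Phi}\le1$. The classical comparison of the Luxemburg and Orlicz norms \cite[Chapter 4, \S8]{BenSha} states that, for every measurable $h$,
\begin{equation}\label{Eq:Norming}
\nm h{L^{\Phi^*}}\le\sup_{g\in B_\Phi}\int|h|g\le2\nm h{L^{\Phi^*}}.
\end{equation}
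We include a proof of the familiar mixed version of the first inequality.

\begin{lemma}\label{Lem:Norming}
Let $H$ be measurable and locally bounded on $\rr{2d}$. If $|\int H\overline G|\le N$ for all bounded, compactly supported $G$ with $\nm G{L^{\Phi,\Psi}}\le1$, then $\nm H{L^{\Phi^*,\Psi^*}}\le N$.
\end{lemma}

\begin{proof}
For each integer $m$, choose a countable $L^1$-dense subset of the elements of $B_\Phi$ supported in $|x|\le m$. List all the chosen functions as $g_1,g_2,\dots$. Put
$$
h_n(\xi)=\max_{j\le n}\int|H(x,\xi)|g_j(x)\,dx,
$$
and let $j(\xi)$ be the least maximizing index. For $w\in B_\Psi$, the choice $G=g_{j(\xi)}(x)w(\xi)\operatorname{sgn}H$ gives $\int h_nw\le N$. By \eqref{Eq:Norming}, $h_n(\xi)$ increases to a limit which is at least $\nm{H(\cdo,\xi)}{L^{\Phi^*}}$. Now use monotone convergence, and \eqref{Eq:Norming} for $\Psi$.
\end{proof}

\subsection{Orlicz modulation spaces}

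The facts quoted in the rest of this section can be found in \cite{Gro1,Toft12,Toft17}. Let $\GS(\rr d)$ be the Gelfand--Shilov space of order $\frac12$, and let $\GS'(\rr d)$ be its dual. The short-time Fourier transform with window $\psi$ is
$$
V_\psi f(X)=(f,\psi_X),
\qquad
\psi_X=(2\pi)^{-\frac d2}e^{i\scal\cdo\xi}\psi(\cdo-x).
$$
We fix $\phi(x)=\pi^{-d/4}e^{-|x|^2/2}$ and write $V=V_\phi$.

If $f\in\GS$, then $|Vf(X)|\lesssim e^{-r|X|^2}$ for some $r>0$, uniformly on bounded subsets of $\GS$. If $f\in\GS'$, then $Vf$ is continuous and $|Vf(X)|\lesssim e^{r|X|^2}$ for every $r>0$. For measurable $F$ of the latter growth, $V^*F=\int F(X)\phi_X\,dX$ belongs to $\GS'$, and the inversion formula $V^*Vf=f$ holds. If $F$ is bounded with compact support, then $V^*F\in\GS$ and $(f,V^*F)=\int Vf\,\overline F$.

The class $\PE$ of moderate weights consists of the positive measurable $\omega$ such that $\omega(X)\lesssim\omega(Y)e^{r|X-Y|}$ for some $r>0$. For $\omega\in\PE(\rr{2d})$, the space $M^{\Phi,\Psi}_{(\omega)}(\rr d)$ consists of those $f\in\GS'$ for which
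$$
\nm f{M^{\Phi,\Psi}_{(\omega)}}=\nm{\omega Vf}{L^{\Phi,\Psi}}
$$
is finite. It contains $\GS$ continuously. The spaces $M^{p,q}_{(\omega)}$, $M^p_{(\omega)}$ and $M^\Phi_{(\omega)}$ are defined in the same way from $L^{p,q}$, $L^p(\rr{2d})$ and $L^\Phi(\rr{2d})$, and we omit $\omega$ when $\omega=1$. Every non-zero window in $\GS$ gives an equivalent norm on the classical space $M^{p,q}_{(\omega)}$.

Let
$$
\gamma(x)=(8\pi)^{-\frac d2}e^{-|x|^2/8},
\qquad
\Gamma(x,\xi)=\gamma(x)\gamma(\xi),
$$
so that $0<\gamma\le1$ and $\int\gamma=1$. Since $|(\phi_Y,\phi_X)|=(2\pi)^{-d}e^{-|X-Y|^2/4}$, we have
\begin{equation}\label{Eq:Repr}
\omega|VV^*F|\lesssim(\omega|F|)*\Gamma,
\quad\text{and in particular}\quad
\omega|Vf|\lesssim(\omega|Vf|)*\Gamma.
\end{equation}

\subsection{Pseudo-differential operators}

Let $A$ be a real $d\times d$ matrix and let $a\in\GS'(\rr{2d})$. The operator $\op_A(a):\GS\to\GS'$ is defined by
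\begin{align*}
(\op_A(a)f,g)&=(2\pi)^{-\frac d2}(a,W^A_{g,f}),\\
W^A_{g,f}(x,\xi)&=(2\pi)^{-\frac d2}\int g(x+Ay)\overline{f(x+(A-I)y)}\,e^{-i\scal y\xi}\,dy.
\end{align*}
The map from symbols to distribution kernels is a homeomorphism of $\GS(\rr{2d})$, and finite sums of tensor products are dense in this space.

Put $k(X,Y)=(\op_A(a)\phi_Y,\phi_X)$. The inversion formula gives
\begin{equation}\label{Eq:Form}
(\op_A(a)f,g)=\iint k(X,Y)\,Vf(Y)\,\overline{Vg(X)}\,dXdY,
\qquad f,g\in\GS.
\end{equation}
A change of variables shows that $W^A_{\phi_X,\phi_Y}$ is a constant of fixed modulus times the time-frequency shift of $\psi^A=W^A_{\phi,\phi}\in\GS(\rr{2d})$ by
$$
L(X,Y)=\big(x-A(x-y),\ A^*\xi+(I-A^*)\eta,\ \xi-\eta,\ y-x\big).
$$
Hence, for a constant $c_d>0$,
\begin{equation}\label{Eq:Kernel}
|k(X,Y)|=c_d\,|V_{\psi^A}a(L(X,Y))|.
\end{equation}
Note that
\begin{equation}\label{Eq:Shear}
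L(X,X+Z)=\big(x+Az,\ \xi+(I-A^*)\zeta,\ -\zeta,\ z\big).
\end{equation}
This map translates $X$ and rotates $Z$, so composition with it preserves all $L^{p,q}$ norms.

\section{Continuity of pseudo-differential operators between Orlicz modulation spaces}\label{sec2}

In this section we state the main theorem, check that it contains the one in \cite{GRTU}, and prove it. Throughout, $1\le q\le p\le\infty$. The condition on the weights is the same as in \cite{GRTU}, namely
\begin{equation}\label{Eq:Weights}
\frac{\omega_2(X)}{\omega_1(Y)}\lesssim\omega_0(L(X,Y)).
\end{equation}
For the uniqueness statement we use a variant of narrow convergence (cf. \cite{Toft12}).

\begin{defn}
A sequence $f_n$ converges \emph{dominatedly} to $f$ in $M^{\Phi,\Psi}_{(\omega)}$ if $Vf_n\to Vf$ pointwise and $\sup_n\omega|Vf_n|\in L^{\Phi,\Psi}$.
\end{defn}

\begin{thm}\label{Thm:Main}
Let $A$ be a real $d\times d$ matrix, let $1\le q\le p\le\infty$, and let $(\Phi_1,\Phi_2)$ and $(\Psi_1,\Psi_2)$ be pairs of Young functions which satisfy \eqref{Eq:Cond}. Let $\omega_0\in\PE(\rr{4d})$ and $\omega_1,\omega_2\in\PE(\rr{2d})$ satisfy \eqref{Eq:Weights}, and let $a\in M^{p,q}_{(\omega_0)}(\rr{2d})$.
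\begin{enumerate}
\item $\op_A(a)$ extends to a continuous linear map
$$
T:M^{\Phi_1,\Psi_1}_{(\omega_1)}(\rr d)\to M^{\Phi_2^*,\Psi_2^*}_{(\omega_2)}(\rr d),
\qquad
\Vert T\Vert\lesssim\nm a{M^{p,q}_{(\omega_0)}}.
$$

\item $T$ is the only extension for which $Tf_n\to Tf$ weakly in $\GS'$ whenever $f_n\to f$ dominatedly. If $\Phi_1$ and $\Psi_1$ are positive on $(0,\infty)$ and satisfy a local $\Delta_2$-condition, then $T$ is the only norm continuous extension.

\item If $a$ lies in the closure of $\GS(\rr{2d})$ in $M^{p,q}_{(\omega_0)}$, then $T$ is compact.
\end{enumerate}
\end{thm}

The next lemma shows that the hypotheses of \cite{GRTU} imply ours, even without the $\Delta_2$-condition imposed there. When $q'=\infty$, we read $t^{q'}$ as $0$ for small $t$.

\begin{lemma}\label{Lem:Scalar}
Let $\Phi_1,\Phi_2$ be Young functions. If $p=1$, then \eqref{Eq:Cond} holds. If $p>1$, then \eqref{Eq:Cond} holds provided that, near the origin,
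\begin{equation}\label{Eq:Old}
\Phi_1(t),\Phi_2(t)\gtrsim t^{q'},
\qquad
\Phi_1^{-1}(s)\Phi_2^{-1}(s)\lesssim s^{\frac1{p'}+\frac1{q'}},
\end{equation}
and each $\Phi_j$ is $p'$-steered, in the sense that
\begin{equation}\label{Eq:Steered}
\Phi_j(t)\gtrsim t^{p'}
\quad\text{or}\quad
t\mapsto\Phi_j(t^{1/p'})\ \text{is convex}
\qquad\text{near the origin}.
\end{equation}
\end{lemma}

\begin{proof}
For $p=1$ the right-hand side of \eqref{Eq:Cond} is $1$, and the left-hand side is bounded. Let $p>1$. Since $\Phi_j^{-1}(s)\le\delta^{-1}\Phi_j^{-1}(\delta s)$ for $0<\delta<1$, we may assume that $s$ and $t$ are small, and by symmetry that $s\le t$. It then suffices to show that
$$
\Phi_1^{-1}(s)\Phi_2^{-1}(t)\lesssim s^{1/q'}t^{1/p'}.
$$
In the first alternative for $\Phi_2$, multiply the bounds $\Phi_1^{-1}(s)\lesssim s^{1/q'}$ and $\Phi_2^{-1}(t)\lesssim t^{1/p'}$. In the second, $(\Phi_2^{-1})^{p'}$ is concave near the origin, unless $\Phi_2$ vanishes there, in which case $\Phi_2^{-1}\asymp1$. Either way $\Phi_2^{-1}(t)\lesssim(t/s)^{1/p'}\Phi_2^{-1}(s)$, and \eqref{Eq:Old} gives the claim.
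\end{proof}

\begin{rem}\label{Rem:Compare}
Theorem \ref{Thm:Main} and Lemma \ref{Lem:Scalar} together give the main theorem of \cite{GRTU}, with two corrections which cannot be avoided.

In \cite{GRTU}, the first alternative of \eqref{Eq:Steered} is printed as $\limsup_{t\to0+}\Phi_j(t)/t^{p'}=\infty$. The proof there uses it in the form $\Phi_j^{-1}(s)\lesssim s^{1/p'}$, which is our form. With only the $\limsup$ condition the theorem is false, by Example \ref{Ex:Counter}. No valid case is lost: by Proposition \ref{Prop:Intro}, all exponents and Young functions for which the printed theorem holds satisfy \eqref{Eq:Cond}.

When $q>1$, the hypotheses of \cite{GRTU} include those of the second sentence of (2), so the continuous extension is unique. When $q=1$, they allow the domain $M^\infty$, in which $\GS$ is not dense. By the Hahn--Banach theorem a continuous extension is then never unique, and the first sentence of (2) says which one is meant.
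\end{rem}

The proof of Theorem \ref{Thm:Main} rests on the following two lemmas. The first provides the product majorant.

\begin{lemma}\label{Lem:Majorant}
Let $F\ge0$ and $\nm F{L^{\Phi,\Psi}}\le1$. Then there are measurable functions $u$ and $v$ with values in $[0,1]$ such that
$$
(F*\Gamma)(x,\xi)\le\Phi^{-1}(u(x,\xi))\,\Psi^{-1}(v(\xi)),
\qquad
\int u(x,\xi)\,dx\le1,
\quad
\int v(\xi)\,d\xi\le1.
$$
In particular, $\nm{F*\Gamma}{L^{\Phi,\Psi}}\le1$.
\end{lemma}

\begin{proof}
We may assume that $F\neq0$. Let $h(\eta)=\nm{F(\cdo,\eta)}{L^\Phi}$, and write $F(y,\eta)=h(\eta)F_0(y,\eta)$ almost everywhere, where $\int\Phi(F_0(y,\eta))\,dy\le1$. Put $H=h*\gamma>0$ and $v=\Psi(h)*\gamma$. Since $\int\Psi(h)\le1$, we have $v\le1$ and $\int v\le1$. Jensen's inequality gives $H\le\Psi^{-1}(v)$.

Next put
$$
u(x,\xi)=\iint\Phi(F_0(y,\eta))\,
\frac{\gamma(x-y)\,h(\eta)\gamma(\xi-\eta)}{H(\xi)}\,dyd\eta.
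$$
Then $u\le1$ because $\gamma\le1$, and $\int u\,dx\le1$ because $\int\gamma=1$. The fraction is a probability density in $(y,\eta)$, and the mean of $F_0$ with respect to it is $(F*\Gamma)/H$. Jensen's inequality therefore gives $F*\Gamma\le H\,\Phi^{-1}(u)$.
\end{proof}

\begin{lemma}\label{Lem:Key}
Let $(\Phi_1,\Phi_2)$ and $(\Psi_1,\Psi_2)$ satisfy \eqref{Eq:Cond}. Then, for measurable $K,F_1,F_2\ge0$,
\begin{multline*}
\iint K(X,Z)\,(F_1*\Gamma)(X+Z)\,(F_2*\Gamma)(X)\,dXdZ\\
\lesssim\nm K{L^{p,q}}\nm{F_1}{L^{\Phi_1,\Psi_1}}\nm{F_2}{L^{\Phi_2,\Psi_2}}.
\end{multline*}
\end{lemma}

\begin{proof}
Let $F_1$ and $F_2$ have norm $1$, and take $u_j,v_j$ from Lemma \ref{Lem:Majorant}. Put $\theta=\frac1q-\frac1p$ and
\begin{align*}
R(X,Z)&=u_1(X+Z)\,v_1(\xi+\zeta)\cdot u_2(X)\,v_2(\xi),\\
S(X,Z)&=\big(u_1(X+Z)+u_2(X)\big)\big(v_1(\xi+\zeta)+v_2(\xi)\big).
\end{align*}
Integrating in the space variables first, we get
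$$
\iint R\,dXdZ\le1,
\qquad
\int S\,dX\le4\quad\text{for every }Z.
$$
By monotonicity, \eqref{Eq:Cond} extends to $s,t\in[0,1]$, with $0^0=1$. Applying it to both pairs gives
$$
(F_1*\Gamma)(X+Z)\,(F_2*\Gamma)(X)\lesssim R^{1/q'}S^\theta.
$$
Since $\frac1p+\frac1{q'}+\theta=1$, H\"older's inequality in $X$ and then in $Z$ yields
$$
\iint KR^{1/q'}S^\theta\,dXdZ
\le4^\theta\int\nm{K(\cdo,Z)}{L^p}\Big(\int R\,dX\Big)^{1/q'}dZ
\le4^\theta\nm K{L^{p,q}}.
$$
This proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Main}]
(1) Let $K(X,Z)=|(\omega_0V_{\psi^A}a)(L(X,X+Z))|$. By \eqref{Eq:Shear} we have $\nm K{L^{p,q}}\asymp\nm a{M^{p,q}_{(\omega_0)}}$. For $f\in M^{\Phi_1,\Psi_1}_{(\omega_1)}$ and $g\in\GS$, put $F_1=\omega_1|Vf|$ and $F_2=|Vg|/\omega_2$. By \eqref{Eq:Kernel}, \eqref{Eq:Weights} and \eqref{Eq:Repr},
\begin{equation}\label{Eq:Dominant}
|k(X,Y)\,Vf(Y)\,Vg(X)|\lesssim K(X,Y-X)\,(F_1*\Gamma)(Y)\,(F_2*\Gamma)(X).
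\end{equation}
Define $(Tf,g)$ as the integral in \eqref{Eq:Form}. By Lemma \ref{Lem:Key} it converges absolutely, and
\begin{equation}\label{Eq:FormBound}
|(Tf,g)|\lesssim\nm a{M^{p,q}_{(\omega_0)}}
\nm f{M^{\Phi_1,\Psi_1}_{(\omega_1)}}
\nm g{M^{\Phi_2,\Psi_2}_{(1/\omega_2)}}.
\end{equation}
Thus $Tf\in\GS'$, and $T$ extends $\op_A(a)$.

Let $G$ be bounded with compact support and $\nm G{L^{\Phi_2,\Psi_2}}\le1$, and take $g=V^*(\omega_2G)$. Then $(Tf,g)=\int\omega_2V(Tf)\,\overline G$. The last norm in \eqref{Eq:FormBound} is bounded by a constant, by \eqref{Eq:Repr} and Lemma \ref{Lem:Majorant}. Lemma \ref{Lem:Norming} now gives (1).

(2) Suppose that $f_n\to f$ dominatedly. Then \eqref{Eq:Dominant} holds for every $f_n$ with $F_1=\sup_n\omega_1|Vf_n|$, so $(Tf_n,g)\to(Tf,g)$ by Lebesgue's theorem. Next, given $f\in M^{\Phi_1,\Psi_1}_{(\omega_1)}$, let $\chi_n$ be the indicator function of $|X|\le n$, and put $f_n=V^*(\chi_nVf)\in\GS$. By \eqref{Eq:Repr},
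\begin{equation}\label{Eq:Tail}
\omega_1|V(f-f_n)|\lesssim\big((1-\chi_n)\omega_1|Vf|\big)*\Gamma.
\end{equation}
Hence $f_n\to f$ dominatedly, by Lemma \ref{Lem:Majorant}. This proves the first assertion.

Under the additional assumptions, continue $\Phi_1$ and $\Psi_1$ affinely beyond a small interval $[0,r]$. Their inverses on $[0,1]$ change by bounded factors only, so the new modulation space norm is equivalent to the old one, by \eqref{Eq:Repr} and Lemma \ref{Lem:Majorant}. (This invariance is known from \cite{TUNO}.) The new functions satisfy the $\Delta_2$-condition on all of $[0,\infty)$, so the dominated convergence theorem holds for their Orlicz norms. By \eqref{Eq:Tail} and Lemma \ref{Lem:Majorant}, $f_n\to f$ in norm, and the second assertion follows.

(3) Such an $a$ is a limit in $M^{p,q}_{(\omega_0)}$ of symbols whose distribution kernels are finite sums of tensor products of functions in $\GS(\rr d)$. The corresponding operators have finite rank, and they converge to $T$ in operator norm by (1).
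\end{proof}

\section{Continuity of the entropy functional}\label{sec3}

In this section we reprove the theorem of \cite{GRTU} on the functional
$$
E_\psi(f)=-\int|V_\psi f|^2\log|V_\psi f|^2\,dX
+\nm{V_\psi f}{L^2}^2\log\nm{V_\psi f}{L^2}^2.
$$
Here $\nm{V_\psi f}{L^2}=\nm\psi{L^2}\nm f{L^2}$, and $E_\psi(\lambda f)=\lambda^2E_\psi(f)$ for $\lambda>0$. This homogeneity, and the use of Jensen's inequality to change windows, also appear in \cite{GRTU}.

\begin{thm}
Let $\psi\in M^1(\rr d)\setminus0$, and let $\Phi$ be a Young function which equals $-t^2\log t$ near the origin. Then $E_\psi$ is Lipschitz continuous on bounded subsets of $M^\Phi(\rr d)$ and of $M^p(\rr d)$, $1\le p<2$. It is discontinuous on $M^2(\rr d)=L^2(\rr d)$.
\end{thm}

\begin{proof}
The inversion formula gives $|V_\psi f|\lesssim|Vf|*w$, where $w=|V_\psi\phi|/\nm{V_\psi\phi}{L^1}$ is a bounded probability density. Jensen's inequality gives $\Phi(|Vf|*w)\le\Phi(|Vf|)*w$, and so
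\begin{equation}\label{Eq:Window}
\nm{V_\psi f}{L^\Phi}+\nm{V_\psi f}{L^\infty}\lesssim\nm f{M^\Phi}.
\end{equation}
The same holds with $t^p$ in place of $\Phi$. Since $t^2\le\Phi(t)\le t^p$ near the origin, the case $\psi=\phi$ shows that $M^p\subseteq M^\Phi\subseteq L^2$ continuously.

By \eqref{Eq:Window}, on a small ball around $0$ in $M^\Phi$ the first term of $E_\psi(f)$ equals $2\int\Phi(|V_\psi f|)$ and lies in $[0,2]$. This is a bounded convex function of $f$, and it is therefore Lipschitz on the ball of half the radius. The second term is a locally Lipschitz function of $\nm f{L^2}$. Homogeneity now gives the first assertion.

If $\nm f{L^2}=1$, then
$$
E_\psi(f)\ge2\nm\psi{L^2}^2\log\frac{\nm\psi{L^2}}{\nm{V_\psi f}{L^\infty}},
\qquad
\nm{V_\psi f}{L^\infty}\le\nm\psi{L^1}\nm f{L^\infty}.
$$
Since $M^1\subseteq L^1$, the functions $f_n=n^{-d/2}\phi(\cdo/n)$ satisfy $E_\psi(f_n)\to\infty$. Thus $E_\psi(f_n)^{-1/2}f_n$ tends to $0$ in $L^2$, while its entropy is $1$.
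\end{proof}

\appendix

\section{Necessity of the condition on the Young functions}\label{app}

In this appendix we justify the claims in Remark \ref{Rem:Compare} about the steering condition. Nothing here is used in the proof of Theorem \ref{Thm:Main}.

\begin{proof}[Proof of Proposition \ref{Prop:Intro}]
Sufficiency is part of Theorem \ref{Thm:Main}. Assume \eqref{Eq:Unweighted}, and let $f,g\in\GS$. Two applications of the second inequality in \eqref{Eq:Norming} give
$$
|(a,W^A_{g,f})|\lesssim\nm a{M^{p,q}}\nm f{M^{\Phi_1,\Psi_1}}\nm g{M^{\Phi_2,\Psi_2}}.
$$
By the duality of classical modulation spaces, the supremum of the left-hand side over the unit ball of $M^{p,q}$ is comparable to $\nm{W^A_{g,f}}{M^{p',q'}}$. The operator with symbol $W^A_{g,f}$ is $(2\pi)^{-d/2}(\cdo,f)g$. Applying \eqref{Eq:Kernel} and \eqref{Eq:Shear} to it, we obtain
\begin{equation}\label{Eq:Wigner}
\nm{Vf(X+Z)\,Vg(X)}{L^{p',q'}}\lesssim\nm f{M^{\Phi_1,\Psi_1}}\nm g{M^{\Phi_2,\Psi_2}},
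\end{equation}
where the inner norm is taken in $X$.

For $\lambda\ge1$ let $f_\lambda(x)=e^{-|x/\lambda|^2/2}$. A Gaussian integration gives
$$
e^{-(|x/\lambda|^2+|\xi|^2)/2}\lesssim|Vf_\lambda(x,\xi)|\lesssim e^{-(|x/\lambda|^2+|\xi|^2)/4},
$$
uniformly in $\lambda$. Since $\Phi(ct)\le c\Phi(t)$ for $0\le c\le1$, it follows that $\nm{f_\lambda}{M^{\Phi,\Psi}}\lesssim1/\Phi^{-1}(\lambda^{-d})$.

Take $f=f_\lambda$ and $g=f_\mu$ with $\lambda\ge\mu\ge1$. The product in \eqref{Eq:Wigner} is bounded below when $|x|\le\mu$, $|z|\le\lambda$ and $|\xi|,|\zeta|\le1$. Hence
$$
\mu^{d/p'}\lambda^{d/q'}\,\Phi_1^{-1}(\lambda^{-d})\,\Phi_2^{-1}(\mu^{-d})\lesssim1,
$$
which is \eqref{Eq:Cond} for $s\le t$. The left-hand side of \eqref{Eq:Wigner} is symmetric in $f$ and $g$, so the case $t\le s$ follows in the same way. Replacing $f_\lambda$ and $f_\mu$ by their Fourier transforms interchanges $x$ and $\xi$ in the Gaussian bounds, and gives \eqref{Eq:Cond} for $(\Psi_1,\Psi_2)$.
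\end{proof}

\begin{example}\label{Ex:Counter}
Let $p=2$ and $q=\frac43$, so that $p'=2$ and $q'=4$. We construct Young functions which satisfy the $\Delta_2$-condition, \eqref{Eq:Old} and $\limsup_{t\to0+}\Phi_j(t)/t^2=\infty$, but not \eqref{Eq:Cond}.

For $n\ge1$ let $\ep_n=2^{-16^n}$, and put
\begin{gather*}
b_{1,n}(s)=\min(\ep_n^{-12}s,\ \ep_n^2s^{1/8}),
\qquad
b_{2,n}(s)=\min(\ep_n^{-5}s,\ \ep_n^2s^{1/8}),\\
\fy_j(s)=\max\Big(s^{3/4},\ \sup_nb_{j,n}(s)\Big).
\end{gather*}
Considering separately the two sides of $s=\ep_n^{16}$, and then of $s=\ep_n^8$, we find that
$$
b_{2,n}(s)\le b_{1,n}(s)\le s^{1/4},
\qquad
b_{1,n}(s)b_{2,n}(s)\le\min(\ep_n^{-3}s^{9/8},\ \ep_n^4s^{1/4})\le s^{3/4}.
$$
Moreover, $b_{j,n}(s)\le s^{3/4}$ outside the interval $(\ep_n^{48},\ep_n^3)$, and these intervals are disjoint. Therefore
\begin{equation}\label{Eq:Example}
\fy_j(s)\le s^{1/4},
\quad
\fy_1(s)\fy_2(s)\le s^{3/4}
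\quad(0\le s\le1),
\qquad
\fy_j(\ep_n^{48})=\ep_n^{36}.
\end{equation}

The function $\fy_j(s)/s$ is non-increasing, and $\fy_j(s)/s^{1/8}$ is non-decreasing. So $\fy_j$ has an inverse $\rho_j$, for which $\rho_j(t)/t$ is non-decreasing and $\rho_j(2t)\le2^8\rho_j(t)$. Thus
$$
\Phi_j(t)=\int_0^t\frac{\rho_j(\tau)}\tau\,d\tau
$$
is a Young function with the $\Delta_2$-condition, and $\rho_j(t/2)\le\Phi_j(t)\le\rho_j(t)$. In particular $\Phi_j^{-1}\asymp\fy_j$. By \eqref{Eq:Example}, the conditions \eqref{Eq:Old} hold, and $\Phi_j(t)/t^2\to\infty$ along $t=\ep_n^{36}$.

On the other hand, for $s=\ep_n^{16}$ and $t=\ep_n^8$ we have
$$
\fy_1(s)\fy_2(t)\ge\ep_n^7,
\qquad
(st)^{1/4}(s+t)^{1/4}\asymp\ep_n^8.
$$
Hence \eqref{Eq:Cond} fails. By Proposition \ref{Prop:Intro}, so does \eqref{Eq:Unweighted} with $\Psi_j=\Phi_j$.
\end{example}

\begin{thebibliography}{99}

\bibitem{BFT} W. Bauer, R. Fulsche, J. Toft,
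\emph{Orlicz space interpolation and its applications to operator convolution},
arXiv:2602.19164.

\bibitem{BenSha} C. Bennett, R. Sharpley,
\emph{Interpolation of operators},
Academic Press, Boston, 1988.

\bibitem{CorNic} E. Cordero, F. Nicola,
\emph{Sharp integral bounds for Wigner distributions},
Int. Math. Res. Not. (2018), no. 6, 1779--1807.

\bibitem{CTW} E. Cordero, A. Tabacco, P. Wahlberg,
\emph{Schr\"odinger type propagators, pseudodifferential operators and modulation spaces},
arXiv:1207.2099.

\bibitem{Gro1} K. Gr\"ochenig,
\emph{Foundations of time-frequency analysis},
Birkh\"auser, Boston, 2001.

\bibitem{Gro2} K. Gr\"ochenig,
\emph{Time-frequency analysis of Sj\"ostrand's class},
Rev. Mat. Iberoam. \textbf{22} (2006), 703--724.

\bibitem{GRTU} A. Gumber, N. Rana, J. Toft, R. \"Uster,
\emph{Pseudo-differential calculi and entropy estimates with Orlicz modulation spaces},
arXiv:2304.09558. (Our comments refer to the arXiv text.)

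\bibitem{GCFZ} W. Guo, J. Chen, D. Fan, G. Zhao,
\emph{Characterization of boundedness on weighted modulation spaces of $\tau$-Wigner distributions},
arXiv:2011.04467.

\bibitem{KamMus} A. Kami\'nska, J. Musielak,
\emph{On convolution operator in Orlicz spaces},
Rev. Mat. Univ. Complut. Madrid \textbf{2} (1989), supplementary issue.

\bibitem{ONe} R. O'Neil,
\emph{Fractional integration in Orlicz spaces. I},
Trans. Amer. Math. Soc. \textbf{115} (1965), 300--328.

\bibitem{OTU} S. \"Oztop, J. Toft, R. \"Uster,
\emph{Fourier integral operators on Orlicz modulation spaces},
arXiv:2602.04686.

\bibitem{Toft12} J. Toft,
\emph{The Bargmann transform on modulation and Gelfand-Shilov spaces, with applications to Toeplitz and pseudo-differential operators},
J. Pseudo-Differ. Oper. Appl. \textbf{3} (2012), 145--227.

\bibitem{Toft16} J. Toft,
\emph{Continuity and Schatten properties for pseudo-differential operators with symbols in quasi-Banach modulation spaces or H\"ormander classes},
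arXiv:1406.3820.

\bibitem{Toft17} J. Toft,
\emph{Matrix parameterized pseudo-differential calculi on modulation spaces},
in: Generalized functions and Fourier analysis, Oper. Theory Adv. Appl. \textbf{260}, Birkh\"auser, 2017, pp. 215--235.

\bibitem{TofUst} J. Toft, R. \"Uster,
\emph{Pseudo-differential operators on Orlicz modulation spaces},
J. Pseudo-Differ. Oper. Appl. \textbf{14} (2023), Paper no. 6.

\bibitem{TUNO} J. Toft, R. \"Uster, E. Nabizadeh, S. \"Oztop,
\emph{Continuity and Bargmann mapping properties of quasi-Banach Orlicz modulation spaces},
Forum Math. \textbf{34} (2022), 1205--1232.

\end{thebibliography}

\end{document}
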